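# Descent of basic Morita equivalences to normal sub-blocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Puig proved that a block covered by an inertial block is inertial. We prove a descent theorem for blocks that are basically Morita equivalent to a block of an arbitrary $p$-local subgroup; Puig's theorem is the case of the normalizer of a defect group. It follows that being basically Morita equivalent to a block of a solvable, or $p$-solvable, group passes to normal sub-blocks. We also show that any basic Morita equivalence between principal blocks descends to normal subgroups with the same Sylow subgroup and automizer. Finally, we give an exact converse to Puig's theorem for arbitrary defect groups.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p$. A Morita equivalence between blocks of finite groups is *basic* if it is induced by a bimodule with endopermutation source. Such an equivalence identifies defect groups and fusion systems. It lifts to a basic Morita equivalence over any complete discrete valuation ring $\mathcal O$ of characteristic zero with residue field $k$ [KL, Theorem 1.13]. We therefore work over $k$; the equivalences obtained also exist over $\mathcal O$. A block is *inertial* if it is basically Morita equivalent to its Brauer correspondent.

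Throughout, $b$ is a block of $kG$ with maximal Brauer pair $(P,e)$, subpairs $(D,e_D)$ and fusion system $\mathcal F$. We let $H\trianglelefteq G$, and $c$ is a block of $kH$ covered by $b$. After conjugating $(P,e)$, the group $Q=P\cap H$ is a defect group of $c$, and $c$ is also a block $\tilde c$ of $HP$, with defect group $P$. We write $\mathcal E$ for the fusion system of $c$ on $Q$. The compatible choices are specified in §4.

### Previous results

* **Descent.** If $b$ is inertial, then so is $c$ (Puig [P1, Theorem 3.13]). To my knowledge this is still the strongest general result of its kind, and it is the form used in recent work such as [ZZ2].
* **Ascent.** If $G/H$ is a $p'$-group and $c$ is inertial, then so is $b$ (Zhou [Z]). Zhang and Zhou [ZZ1, Theorem 1.3], following Külshammer and Puig [KP], allow any quotient $G/H$. They assume that $c$ is $G$-stable, that a maximal $p$-subgroup $P_1\le G$ with $\mathrm{Br}_{P_1}(c)\neq0$ is *abelian*, and that $c$ is *inertial as a block of $HP_1$*. They obtain a $G/H$-graded equivalence which gives basic Morita equivalences between the blocks covering $c$ and their correspondents in $N_G(Q)$.
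* **Graded equivalences.** An equivalence that is assumed to be $G/H$-graded restricts to the normal subgroups. Such equivalences are studied in [CMT].

### New results

**Definition.** For $R\le P$, the block $b$ is *$R$-inertial* if it is basically Morita equivalent to a block of some finite group $G'$ in such a way that $R$ corresponds to a normal subgroup of $G'$.

By Theorem 5 below, one can always take $G'=N_G(R,e_R)$. In particular, $P$-inertial means inertial.

**Theorem 1.** *If $b$ is $R$-inertial, then $c$ is $T$-inertial, where*
$$T=\langle\,\beta(R\cap H):\beta\in \mathrm{Aut}_{\mathcal E}(Q)\,\rangle .$$
*In particular, $c$ is inertial as soon as $Q\le R$.*

Puig's theorem is the case $R=P$. One cannot replace $T$ by $R\cap H$. Indeed, for $p=2$ the construction in [P1, Remark 4.4] gives a nilpotent block with Klein four defect group covering a block with source algebra $kA_4$. For $|R|=2$, the first block is $R$-inertial and the second is not.

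**Corollary 2.** *Let $\mathcal C$ be the class of solvable groups, or of $p$-solvable groups, or of groups $K$ with $C_K(O_p(K))\le O_p(K)Z(K)$. If $b$ is basically Morita equivalent to a block of a group in $\mathcal C$, then so is $c$.*

The next theorem needs neither a normal $p$-subgroup nor a grading, and it assumes no relation between $G/H$ and $G'/H'$. It involves Dade's commutator pairing $\omega_Q$, recalled in §4, which is trivial for principal blocks.

**Theorem 3.** *Let $(G',b',H',c')$ be a second set of data as above. Suppose that $b$ and $b'$ are basically Morita equivalent, and identify their defect groups accordingly. Assume that*
$$P\cap H=P\cap H'=Q,\qquad \mathrm{Aut}_{\mathcal E}(Q)=\mathrm{Aut}_{\mathcal E'}(Q).$$
*Assume also that $b$ and $b'$ are principal or, more generally, that $\omega_Q$ and $\omega'_Q$ are trivial. Then $c$ and $c'$ are basically Morita equivalent. If the given equivalence has trivial source, so has the resulting one.*

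**Theorem 4.** *For arbitrary $P$ and $G/H$:*

1. *$b$ is $Q$-inertial if and only if $\tilde c$ is $Q$-inertial. Both hold if $\tilde c$ is inertial.*
2. *$b$ is inertial if and only if $\tilde c$ is $Q$-inertial and the block $e_Q$ of $N_G(Q,e_Q)$ is inertial.*

This contains Zhou's theorem, where $P=Q$. It also gives the basic Morita equivalences of [ZZ1] without the abelian hypothesis, under a condition that is necessary as well as sufficient. We do not claim the grading obtained there.

Theorems 1 and 4 rest on the following criterion. Here $v*A$ is the twist of a source algebra $A$ of $b$ by an element $v$ of the Dade group of $P$, as defined in §2.

**Theorem 5.** *For $T\le P$ the following are equivalent.*

* (a) *$b$ is $T$-inertial.*
* (b) *$T$ is weakly closed in $\mathcal F$ and, for some $v$, acts trivially on all simple modules of $v*A$.*
* (c) *$T\trianglelefteq P$, and $b$ is basically Morita equivalent, along the identity of $P$, to the block $e_T$ of $N_G(T,e_T)$.*

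Twisting is Puig's method [P1, P2]. The proof of Theorem 5 also uses the extended Brauer quotient of Puig and Zhou [PZ1] and the lifting theorem of Külshammer, Okuyama and Watanabe [KOW]. For related work on recovering source algebras from simple modules, see [PZ2]. We use neither [P1, Theorem 3.13] nor the classification of finite simple groups.

## 2. Source algebras and their twists

All algebras and modules are finite-dimensional. We write $M\mid N$ if $M$ is isomorphic to a direct summand of $N$, and $\otimes_K$ for $\otimes_{kK}$. For idempotents, $x\le y$ means $xy=x=yx$. Bimodules are regarded as modules for a direct product. We put $\Delta_\varphi D=\{(\varphi(u),u):u\in D\}$ and $\Delta D=\Delta_{\mathrm{id}}D$.

For a $D$-algebra $C$, the Brauer quotient is $C(D)$. An idempotent of $C^D$ is called *local* if it is primitive and has nonzero image in $C(D)$. Two local idempotents are conjugate exactly when their images are.

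Fix a source idempotent $i$ belonging to $(P,e)$ and put $A=ikGi$. We use the following known facts. General references are [Li], [Th] and [AKO].

**(F1)** The algebra $A$ is Morita equivalent to $kGb$ via $N\mapsto iN$. As a $P\times P$-module, it is a direct sum of modules $\mathrm{Ind}_{\Delta_\varphi D}^{P\times P}k$ with $\varphi\in\mathrm{Hom}_{\mathcal F}(D,P)$. The dimension of $A\otimes_Pk$ is prime to $p$. The multiplication $A\otimes_PA\to A$ splits as a bimodule map. Hence an exact sequence of $A$-modules, or of $A$-bimodules, splits if it splits over $kP$, respectively $k[P\times P]$.

**(F2)** An element $v$ of the Dade group $\mathbf D(D)$ of a $p$-group $D$ is represented by an endopermutation module $V$ with $S(D)\ne0$, where $S=\mathrm{End}_k(V)$. There is a unique indecomposable representative. It has vertex $D$ and dimension prime to $p$, and for it $S(D)=k$. If $V$ and $V'$ represent the same class, then $V'\otimes V^*$ is a permutation module. For $T\trianglelefteq D$ we have $S(T)=\mathrm{End}_k(V_T)$ for an endopermutation module $V_T$ on which $T$ acts trivially. Its class is denoted $v_T\in\mathbf D(D)$, and $v\mapsto v_T$ is an idempotent endomorphism of $\mathbf D(D)$.

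**(F3)** (Dade–Puig splitting theorem; [P4, Theorem 9.21], cf. [P1, 3.10.2].) Let $W$ be an indecomposable endopermutation $kT$-module with vertex $T$, stable under $\Gamma\le\mathrm{Aut}(T)$. Then the twisted group algebra $\bigoplus_{\alpha\in\Gamma}\mathrm{End}_k(W)(\Delta_\alpha T)$ is isomorphic to $k\Gamma$ as a graded algebra.

**(F4)** [KOW] Let $\pi$ be a homomorphism of interior $P$-algebras onto a source algebra with defect group $P$, and suppose its kernel is nilpotent. If $\pi$ has a section as a $kP$-bimodule map, then it has a section as a unitary homomorphism of interior $P$-algebras.

**(F5)** (Clifford theory.) Let $K_0\trianglelefteq K$, let $Z$ be an indecomposable $kK_0$-module, and let $Z_1\mid\mathrm{Ind}_{K_0}^KZ$ be indecomposable. Then $\mathrm{Res}_{K_0}Z_1$ is a direct sum of conjugates of $Z$, all of which occur, and $Z_1$ shares a vertex with $Z$. The algebra $\mathrm{End}_{kK}(\mathrm{Ind}\,Z)$ is $K/K_0$-graded. Its non-invertible homogeneous elements span a nilpotent ideal, and the quotient is a twisted group algebra of the stabilizer of $Z$ in $K/K_0$.

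### Twists

Let $\Lambda$ be an interior $D$-algebra which has a basis stable under $D$-conjugation and in which $1$ is a local idempotent. For $v,V,S$ as in (F2), the algebra $(S\otimes\Lambda)(D)=S(D)\otimes\Lambda(D)$ is a matrix algebra over a local algebra. So $(S\otimes\Lambda)^D$ has a unique conjugacy class of local idempotents $\epsilon$. Put
$$v*\Lambda=\epsilon(S\otimes\Lambda)\epsilon .$$
This is an algebra of the same kind. Uniqueness of $\epsilon$ shows that it depends only on $v$, that $0*\Lambda\cong\Lambda$, and that $v'*(v*\Lambda)\cong(v'+v)*\Lambda$.

Twisting cannot increase the number of simple modules, and it is invertible. Hence $N\mapsto\epsilon(V\otimes N)$ is a Morita equivalence. It takes $kD$-split sequences to $kD$-split sequences. By (F1), every $kP$-split exact sequence of modules for $v*A$ therefore splits.

**(F6)** ([P3, §§6–7]; [Li, §9.11].) Two blocks with source algebras $A$ and $A'$ are basically Morita equivalent if and only if, after identifying their defect groups, $A'\cong v*A$ as interior $P$-algebras for some $v$. The fusion systems then coincide, and $v$ is $\mathcal F$-stable. Equivalences with trivial source correspond to $v=0$.

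Write $\bar\Lambda=\Lambda/J(\Lambda)$. Let $\ker\Lambda\trianglelefteq D$ be the subgroup acting trivially on all simple $\Lambda$-modules. It is also the kernel of the conjugation action on $\bar\Lambda$, since a central unipotent element of a semisimple algebra equals $1$.

**Lemma 2.1.** *Let $T\trianglelefteq D$ with $T\le\ker\Lambda$, and let $v\in\mathbf D(D)$. Then $\ker(v_T*\Lambda)$ contains both $T$ and $\ker(v*\Lambda)$.*

*Proof.* The simple modules of $v_T*\Lambda$ are $kD$-summands of the modules $V_T\otimes L$ with $L$ a simple $\Lambda$-module. So $T$ acts trivially on them.

Take local idempotents $\epsilon\in(S\otimes\Lambda)^D$ and $\epsilon'\in(S(T)\otimes\Lambda)^D$. Both algebras have Brauer quotient $S(T)\otimes\Lambda(T)$ at $T$. They have $D$-stable bases, so both Brauer maps are surjective on $D$-fixed points. The images of $\epsilon$ and $\epsilon'$ are therefore local idempotents of $(S(T)\otimes\Lambda(T))^D$. They are conjugate, because the Brauer quotient at $D$ is again $S(D)\otimes\Lambda(D)$.

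Now apply the map $\Lambda(T)\to\bar\Lambda(T)=\bar\Lambda$. We get two conjugate idempotents of $(S(T)\otimes\bar\Lambda)^D$, and so an isomorphism of $D$-algebras
$$\overline{v_T*\Lambda}\cong(\overline{v*\Lambda})(T).$$
An element of $D$ acting trivially on $\overline{v*\Lambda}$ acts trivially on the right-hand side. ∎

Given $v_1,v_2\in\mathbf D(P)$, apply the lemma with $\Lambda=v_1*A$, $T=\ker\Lambda$ and $v=v_2-v_1$. It gives a twist of $A$ whose kernel contains both $\ker(v_1*A)$ and $\ker(v_2*A)$. Thus **there is a largest subgroup $\kappa(b)$ among the groups $\ker(v*A)$.** It is invariant under $\mathrm{Aut}_{\mathcal F}(P)$, because $N_G(P,e)$ fixes the conjugacy class of $i$.

**Lemma 2.2.** *Suppose that $\Lambda$ has a module of dimension prime to $p$. Then so does $v*\Lambda$. If moreover $T\trianglelefteq D$ lies in both $\ker\Lambda$ and $\ker(v*\Lambda)$, then $v=v_T$.*

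*Proof.* Take $V$ indecomposable, and a simple $\Lambda$-module $L$ of dimension prime to $p$. Write $V\otimes L=L'\oplus L''$ with $L'=\epsilon(V\otimes L)$ and $L''=(1-\epsilon)(V\otimes L)$. As $S(D)=k$, we have $\mathrm{Br}_D(1-\epsilon)=0$. By Higman's criterion, no summand of $L''$ has vertex $D$. Hence $p$ divides $\dim L''$, and does not divide $\dim L'$.

Since $k\mid L\otimes L^*$, we have $V\mid (L'\oplus L'')\otimes L^*$. Comparing vertices gives $V\mid L'\otimes L^*$. Under the second hypothesis, $T$ therefore acts trivially on $V$. ∎

### Twists as bimodules

Let $D$ be a $p$-subgroup of a group $K$ and let $j\in(kK)^D$ be local. For a local idempotent $\epsilon\in(S\otimes jkKj)^D$, put
$$U(v,j)=\epsilon(V\otimes kK).$$
This is an indecomposable $kD$-$kK$-bimodule summand of $V\otimes kK\cong\mathrm{Ind}_{\Delta D}^{D\times K}V$. By Higman's criterion, local idempotents correspond exactly to the summands with vertex $\Delta D$.

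We have $U(0,j)=jkK$ and $\mathrm{End}_{kK}(U(v,j))=v*jkKj$. The simple modules of this algebra are the nonzero modules $U(v,j)\otimes_KL$ with $L$ a simple $kK$-module. If $V'$ is indecomposable of class $v'$, then
$$V'\otimes U(v,j)\cong U(v'+v,j)\oplus(\text{summands with vertices of order}<|D|).\tag{2.1}$$

## 3. Proof of Theorem 5

Clearly (c) implies (a). A normal $p$-subgroup is weakly closed and acts trivially on simple modules, so (a) implies (b) by (F6).

Assume (b), so that $T\trianglelefteq P$. Put $G_T=N_G(T,e_T)$. The idempotent $\mathrm{Br}_T(i)$ is primitive in $(kC_G(T))^P$. It is also primitive in $(kG_T)^P$, since $\mathrm{Br}_T$ has nilpotent kernel on that algebra. It belongs to the maximal Brauer pair $(P,e)$ of the block $e_T$ of $G_T$. So
$$A_T=\mathrm{Br}_T(i)\,kG_T\,\mathrm{Br}_T(i)$$
is a source algebra of this block.

By Lemma 2.1 we may replace $v$ by $v-v_T$, and so assume $v_T=0$. Take $V$ indecomposable and put $\Lambda=v*A=\epsilon(S\otimes A)\epsilon$. We prove that $\Lambda\cong A_T$, which gives (c) by (F6).

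**Step 1. If $T\le D\le P$ and $\varphi\in\mathrm{Hom}_{\mathcal F}(D,P)$, then $\varphi^*v=\mathrm{Res}_Dv$.**

By Alperin's fusion theorem and the weak closure of $T$, we may assume that $D$ is $\mathcal F$-centric and $\varphi\in\mathrm{Aut}_{\mathcal F}(D)$. Then $kC_G(D)e_D$ has only one simple module. So the local idempotents of $(kG)^D$ belonging to $e_D$ form a single class, which is stable under $N_G(D,e_D)$.

Let $j\le i$ be in this class, and let $m$ be its multiplicity in $i$. For any $A$-module $N$ we have $\dim N\equiv m\dim jN\pmod p$, because non-local primitive idempotents are sums of proper relative traces. By (F1), $jAj$ has a module of dimension prime to $p$.

Put $w=\mathrm{Res}_Dv$. There is only one class of local idempotents in $(S\otimes A)^D$. So $w*jAj$ is isomorphic to a corner of $\Lambda$ cut out by a $D$-fixed idempotent, and $T\le\ker(w*jAj)$. Since $\varphi$ preserves $T$ and the class of $j$, transport of structure gives $T\le\ker((\varphi^*w)*jAj)$.

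Lemma 2.2, applied to $w*jAj$, now gives
$$\varphi^*w-w=(\varphi^*w-w)_T=\varphi^*(w_T)-w_T=0 .$$

**Step 2. The bimodule structure of $\Lambda$.**

By (F1), $S\otimes A$ is a direct sum of modules $\mathrm{Ind}_{\Delta_\varphi D}^{P\times P}(\varphi^*V\otimes \mathrm{Res}_DV^*)$ with $\varphi$ in $\mathcal F$. Those with $T\le D$ are permutation modules, by Step 1 and (F2). Transitive permutation modules of a $p$-group are indecomposable. By Krull–Schmidt we obtain a decomposition of $kP$-bimodules
$$\Lambda=\Lambda_1\oplus\Lambda_0$$
with the following properties, where $\Gamma=\mathrm{Aut}_{\mathcal F}(T)$.

* $\Lambda_1$ has a $P\times P$-stable basis $\Omega$. Each $x\in\Omega$ is fixed by $\Delta_{\alpha}T$ for exactly one $\alpha=\alpha_x\in\Gamma$.
* $\Lambda_0$ is a summand of a sum of modules induced from subgroups $\Delta_\varphi D$ with $T\not\le D$. By weak closure, also $T\not\le\varphi(D)$.

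**Step 3. The extended Brauer quotient of $\Lambda$ is $A_T$.**

For an interior $P$-algebra $C$, form the external direct sums
$$\widetilde C=\bigoplus_{\alpha\in\Gamma}C^{\Delta_\alpha T},\qquad C[T]=\bigoplus_{\alpha\in\Gamma}C(\Delta_\alpha T).$$
The multiplication of $C$ makes both into $\Gamma$-graded interior $P$-algebras, with $u\in P$ in the degree given by conjugation by $u$. The Brauer maps give a surjective homomorphism $\widetilde C\to C[T]$.

The elements of $G$ that induce an element of $\Gamma$ on $T$ are those of $G_T$. Thus $(kG)[T]=kG_T$ and $A[T]=A_T$.

The algebra $S(T)^P$ is a quotient of the local algebra $S^P$. So $V_T$ is indecomposable of class $0$, that is, $S(T)=k$. Hence $\mathrm{Res}_TV$ has exactly one indecomposable summand $W$ with vertex $T$, and $S[T]=\mathrm{End}_k(W)[T]$. By Step 1, $W$ is $\Gamma$-stable, so $S[T]\cong k\Gamma$ by (F3). This isomorphism respects the interior structure, since $\mathrm{Hom}(P,k^\times)=1$. Therefore
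$$(S\otimes A)[T]=\bigoplus_{\alpha\in\Gamma}S(\Delta_\alpha T)\otimes A(\Delta_\alpha T)\cong A_T .$$
The image of $\epsilon$ is a nonzero $P$-fixed idempotent of $A_T$, so it is $1$. Thus $\Lambda[T]\cong A_T$.

**Step 4. Embedding $A_T$ in $\Lambda$.**

Let $I$ be the kernel of $\pi:\widetilde\Lambda\to\Lambda[T]=A_T$. Let $\mu:\widetilde\Lambda\to\Lambda$ be the summation map, a homomorphism of interior $P$-algebras. The ideal $I$ is spanned by proper relative traces to the groups $\Delta_\alpha T$. As $T\le\ker\Lambda$, this gives
$$\mu(I)\subseteq J(kT)\Lambda+\Lambda J(kT)\subseteq J(\Lambda).\tag{3.1}$$
Since $I$ is graded and $\mu$ is injective on each homogeneous component, $I$ is nilpotent.

Place each $x\in\Omega$ in degree $\alpha_x$ of $\widetilde\Lambda$. These elements are permuted by $P\times P$. They map to a basis of $\Lambda[T]$, because $\Lambda_0(\Delta_\alpha T)=0$ for all $\alpha$. This defines a $kP$-bimodule section $s$ of $\pi$ such that $\mu s$ maps $A_T$ isomorphically onto $\Lambda_1$.

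By (F4), $\pi$ has a section $\tilde\sigma$ as a homomorphism of interior algebras. Put $\sigma=\mu\tilde\sigma:A_T\to\Lambda$. By (3.1), $\sigma-\mu s$ takes values in the radical of the $k[P\times P]$-module $\Lambda$. By Nakayama's lemma, $\sigma$ followed by the projection onto $\Lambda_1$ is surjective, and hence bijective.

So $\sigma$ is a split injection of $kP$-bimodules with cokernel $\Lambda_0$. Identify $A_T$ with its image. By (F1) for $A_T$,
$$\Lambda=A_T\oplus Y$$
as $A_T$-bimodules, with $Y\cong\Lambda_0$ as $kP$-bimodules.

**Step 5. $Y=0$.**

Let $L$ be a simple $\Lambda$-module. The multiplication map $\Lambda\otimes_{A_T}L\to L$ has the $kP$-linear section $\eta:x\mapsto1\otimes x$. It therefore splits over $\Lambda$:
$$\Lambda\otimes_{A_T}L\cong L\oplus N .$$
As a $kP$-module, $N\cong Y\otimes_{A_T}L$, which is a summand of $Y\otimes_PL$ by (F1). By Step 2, $N$ is projective relative to the subgroups of $P$ not containing $T$.

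Suppose $N\ne0$, and choose a simple quotient $L'$ of the $\Lambda$-module $N$. We obtain a nonzero $\Lambda$-map $f:\Lambda\otimes_{A_T}L\to N\to L'$. The $kP$-map $f\eta:L\to L'$ factors through $N$. So it is a sum of maps $\mathrm{Tr}_D^P(h)$ with $h\in\mathrm{Hom}_{kD}(L,L')$ and $T\not\le D$. But $T$ acts trivially on $L$ and $L'$, so
$$\mathrm{Tr}_D^{DT}(h)=|DT:D|\,h=0 .$$
Hence $f\eta=0$. Since $\eta(L)$ generates $\Lambda\otimes_{A_T}L$, this contradicts $f\neq0$.

Thus $Y\otimes_{A_T}L=0$ for every simple $\Lambda$-module $L$. Right exactness gives $Y\otimes_{A_T}\Lambda=0$. This module has $Y$ as a summand, so $Y=0$. ∎

## 4. Normal subgroups

### Compatible choices

Decompose $1$ into primitive idempotents in $(kH)^P$. Refine this decomposition in $(k[HP])^P$, and then in $(kG)^P$. After conjugating $i$ we obtain
$$i\le\tilde\jmath\le j_0,$$
with $\tilde\jmath$ local in $(k[HP])^P$ and $j_0$ local in $(kH)^P$.

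For each $D\le P$, the idempotent $\mathrm{Br}_D(j_0)$ lies in a single block $f_D$ of $kC_H(D)$ [BP, Theorem 1.8]. We have $e_Df_D\ne0$, since both factors fix $\mathrm{Br}_D(i)$. In particular $b$ covers $f_1$. Conjugating all choices by an element of $G$, we may assume $f_1=c$.

By Knörr [Kn], the blocks of $H$ covered by $b$ have defect groups of order $|P\cap H|$. So $(Q,f_Q)$ is a maximal $c$-Brauer pair, with subpairs $(D,f_D)$. It defines $\mathcal E$. Choose a local idempotent $j\le j_0$ in $(kH)^Q$. Then $B=jkHj$ is a source algebra of $c$.

The block $c$ is $P$-stable, so it is a block $\tilde c$ of $HP$. We have $\mathrm{Br}_P(\tilde c)\ne0$, and a defect group of $\tilde c$ has order at most $|Q|\,|HP:H|=|P|$. So $P$ is a defect group, and $\widetilde B=\tilde\jmath\,k[HP]\,\tilde\jmath$ is a source algebra of $\tilde c$.

**Proposition 4.1.** *For every $v\in\mathbf D(P)$,*
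$$H\cap\ker(v*A)=H\cap\ker(v*\widetilde B)\le\ker((\mathrm{Res}_Qv)*B).$$
*Consequently $H\cap\kappa(b)=H\cap\kappa(\tilde c)\le\kappa(c)$.*

*Proof.* Let $(D,K,\ell)$ be either $(P,HP,\tilde\jmath)$ or $(Q,H,j_0)$. Put $U=U(v,\tilde\jmath)$ in the first case and $U=U(\mathrm{Res}_Qv,j)$ in the second. Write $U(v,i)=\epsilon(V\otimes kG)$. Take any local idempotent $\epsilon_1\le\epsilon$ of $(S\otimes kG)^D$, and put $U_1=\epsilon_1(V\otimes kG)$. We claim that
$$U_1\mid U\otimes_KkG\qquad\text{and}\qquad U\mid\mathrm{Res}_{D\times K}U_1.\tag{4.1}$$

The bimodule $U_1$ has vertex $\Delta D$ and is a summand of $(V\otimes\ell kK)\otimes_KkG$. The algebra $(\ell kK\ell)(D)$ has one class of primitive idempotents. So, up to isomorphism, $U$ is the only indecomposable summand of $V\otimes\ell kK$ with vertex of order $|D|$. This proves the first assertion.

For the second, put $K_1=N_G(K)$. This group contains $C_G(D)$, so $D\times K_1$ contains $N_{D\times G}(\Delta D)$. Choose an indecomposable $U'\mid U\otimes_KkK_1$ with $U_1\mid U'\otimes_{K_1}kG$. Then $U'$ has vertex $\Delta D$, so it is the Green correspondent of $U_1$ and $U'\mid\mathrm{Res}\,U_1$. By (F5), $U\mid\mathrm{Res}\,U'$. This proves (4.1).

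Now let $N$ be a $kG$-module whose restriction to $H$ is semisimple. A composition series of $N$ splits over $kQ$, and $U_1\otimes_G-$ is a direct summand of the functor $V\otimes\mathrm{Res}_D(-)$. Hence, as a $kQ$-module, $U_1\otimes_GN$ is the direct sum of the modules $U_1\otimes_GL$ over the composition factors $L$ of $N$. The same holds for $U$ and $kK$-modules.

Let $u\in H\cap\ker(v*A)$ and let $L$ be a simple $kK$-module. By Clifford's theorem, $\mathrm{Ind}_K^GL$ is semisimple over $H$. So $u$ acts trivially on $U_1\otimes_G\mathrm{Ind}_K^GL=U_1\otimes_KL$. By (4.1), it acts trivially on $U\otimes_KL$. Thus $u$ lies in both of the other kernels.

Conversely, let $u\in H\cap\ker(v*\widetilde B)$, and take $D=P$, so that $U_1=U(v,i)$. A simple $kG$-module $L$ is semisimple over $H$. So $u$ acts trivially on $U\otimes_KL$, and hence on its summand $U_1\otimes_GL$. ∎

**Proof of Theorem 4.** The subgroup $Q=P\cap H$ is weakly closed in the fusion systems of both $b$ and $\tilde c$. By Theorem 5, these blocks are $Q$-inertial exactly when $Q\le\kappa(b)$, respectively $Q\le\kappa(\tilde c)$. The two conditions are equivalent by Proposition 4.1. An inertial block with defect group $P$ has $\kappa=P$. This proves (1).

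Either side of (2) now implies that both $b$ and $\tilde c$ are $Q$-inertial. Then $b$ is basically Morita equivalent to $e_Q$ by Theorem 5, and one of these two blocks is inertial exactly when the other is. ∎

### The commutator pairing

This construction is due to Dade [Da]; see also [P1, Proposition 3.8]. Let $D\le Q$ be $\mathcal E$-centric, and let $(L_D,\rho)$ be the unique simple $kC_H(D)f_D$-module. Put $N=N_G(D,f_D)$ and $C=N\cap C_G(D)$. The group
$$\hat N=\{(g,s)\in N\times GL(L_D): s\rho(x)s^{-1}=\rho(gxg^{-1})\text{ for all }x\in C_H(D)\}$$
is a central $k^\times$-extension of $N$. It contains $C_H(D)$ as a normal subgroup via $x\mapsto(x,\rho(x))$. Since $[N\cap H,C]\le C_H(D)$, commutators in $\hat N/C_H(D)$ define a bimultiplicative map
$$\omega_D:\mathrm{Aut}_{\mathcal E}(D)\times C/C_H(D)\to k^\times .$$
For principal blocks $L_D$ is trivial, and so is $\omega_D$.

**Lemma 4.2.** *The left kernel of $\omega_D$ lies in $\mathrm{Aut}_{\mathcal F}(D)$. It is normal in $\mathrm{Aut}_{\mathcal E}(D)$, with abelian quotient of order prime to $p$.*

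*Proof.* The quotient embeds in $\mathrm{Hom}(C,k^\times)$, which gives the second statement.

Let $h\in N\cap H$ represent an element of the kernel, and let $\hat C$ be the preimage of $C$ in $\hat N$. Every simple $kC_G(D)$-module lying over $L_D$ is induced from a $kC$-module $L_D\otimes\zeta$, where $\zeta$ is a representation of $\hat C/C_H(D)$. A lift of $h$ acts on $L_D$ and centralizes $\hat C/C_H(D)$. So $h$ fixes all these modules up to isomorphism. One of them lies in $e_D$, as $e_Df_D\ne0$. Hence $h$ fixes $e_D$. ∎

**Proof of Theorem 1.** Put $R_0=R\cap H$. By Theorem 5 and Proposition 4.1, $R_0\le\kappa(c)$. Since $\kappa(c)$ is $\mathrm{Aut}_{\mathcal E}(Q)$-invariant, $T\le\kappa(c)$. By Theorem 5 it remains to show that $T$ is weakly closed in $\mathcal E$.

The subgroup $R$ is strongly closed in $\mathcal F$, because it is normal in $G'$. So is $Q$, and hence so is $R_0=R\cap Q$.

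The system $\mathcal E$ is generated by $\mathrm{Aut}_{\mathcal E}(Q)$ and the groups $O^{p'}(\mathrm{Aut}_{\mathcal E}(D))$ with $D$ centric. This follows from Alperin's theorem by downward induction. Indeed, for fully normalized $D$, the Frattini argument writes any element of $\mathrm{Aut}_{\mathcal E}(D)$ as the product of an element of $O^{p'}(\mathrm{Aut}_{\mathcal E}(D))$ and an element that extends to $N_Q(D)$.

By definition, $\mathrm{Aut}_{\mathcal E}(Q)$ preserves $T$. Let $D\ge T$ be centric, let $\psi\in O^{p'}(\mathrm{Aut}_{\mathcal E}(D))$, and let $\beta\in\mathrm{Aut}_{\mathcal E}(Q)$. By Lemma 4.2, the automorphism $\beta^{-1}\psi\beta$ of $\beta^{-1}(D)$ lies in $\mathcal F$, so it preserves $R_0$. Thus $\psi$ preserves each $\beta(R_0)$, and hence $T$. ∎

When $Q\le R$, the proof also identifies the Dade class, as Puig's theorem does. If $v*A\cong A_R$ and $w=\mathrm{Res}_Qv$, then $(w-w_Q)*B$ is a source algebra of the Brauer correspondent of $c$.

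**Proof of Corollary 2.** Let $b$ be basically Morita equivalent to a block of $G'\in\mathcal C$. Fong's reductions are basic Morita equivalences (see [KP]), and they preserve solvability and $p$-solvability. So for the first two classes we may assume that $O_{p'}(G')$ is central. By the Hall–Higman lemma, in all three cases we then have
$$C_{G'}(R)=Z(R)\times Z,$$
where $R=O_p(G')$ and $Z$ is a central $p'$-subgroup. The block $b$ is $R$-inertial. Let $R_0$ and $T$ be as in the preceding proof.

The blocks of $C_{G'}(R)$ are $G'$-stable, so $\mathrm{Aut}_{\mathcal F}(R)=G'/C_{G'}(R)$. Hence $R_0\trianglelefteq G'$. Consider the normal subgroup of $G'$ acting trivially on both $R_0$ and $R/R_0$. It induces a $p$-group on $R$, so it is the direct product of $Z$ and a $p$-group. Its $p$-elements therefore lie in $R$.

This subgroup contains $C_Q(R_0)$, since $[Q,R]\le R_0$. Thus $C_Q(R_0)\le R\cap Q=R_0$. In particular, the weakly closed subgroup $T\ge R_0$ is $\mathcal E$-centric.

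By Theorems 1 and 5, $c$ is basically Morita equivalent to the block $f_T$ of $N_H(T,f_T)$. This block covers the nilpotent block $f_T$ of $TC_H(T)$, which has defect group $T$. By [KP, Theorems 1.8 and 1.12], it is basically Morita equivalent to a block of a central $p'$-extension $\hat K$ of a group $K$ such that
$$T\trianglelefteq K,\qquad C_K(T)=Z(T),\qquad K/T\cong\mathrm{Out}_{\mathcal E}(T).$$
So $\hat K$ lies in the third class.

By Lemma 4.2, $\mathrm{Aut}_{\mathcal E}(T)$ has a normal subgroup which has abelian quotient and lies in $\mathrm{Aut}_{\mathcal F}(T)$. The latter group is a section of $G'$. Hence $\hat K$ is solvable, or $p$-solvable, if $G'$ is. ∎

## 5. Proof of Theorem 3

Use the notation of §4, with primes for $G'$. Identify $A'$ with $v*A$. Put $w=\mathrm{Res}_Qv$, let $W$ be indecomposable of class $w$, and put $U=U(w,j)$. By (F6) it suffices to prove that
$$B'\cong w*B\quad\text{as interior }Q\text{-algebras}.\tag{5.1}$$

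The $kG'b'$-$kGb$-bimodule $M=kG'i'\otimes_{A'}U(v,i)$ induces a Morita equivalence, and $i'M=U(v,i)$. By (F1), $M\mid kG'i'\otimes_PU(v,i)$. So $M$ and its inverse $M^*$ are relatively $\Delta P$-projective.

Call a bimodule *pure* if each indecomposable summand has a vertex which is the graph of an isomorphism between groups of order $|Q|$.

**Lemma 5.1.** *Let $K$ be a finite group and $Z$ a pure $kK$-$kH'$-bimodule. Then $Z\otimes_{H'}M$ is relatively $K\times H$-projective, and its restriction to $K\times H$ is pure.*

*Proof.* The indecomposable summands of $Z\otimes_{H'}M$ have the form $Z_2=Z_1\otimes_{G'}M$, with $Z_1\mid Z\otimes_{H'}kG'b'$ indecomposable. By (F5), $Z_1$ has a vertex $\Theta\le K\times H'$ which is a graph of order $|Q|$.

By the Mackey formula for bimodules [Bo], $Z_2$ is projective relative to a group
$$\{(x,y)\in K\times P:(x,gyg^{-1})\in\Theta\}$$
for some $g\in G'$. This is a graph of order at most $|Q|$. It lies in $K\times H$, because $P\cap H'=P\cap H$.

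The same formula, applied to $Z_1\cong Z_2\otimes_GM^*$, shows that a vertex of $Z_2$ has order at least $|Q|$. So $Z_2$ is pure and relatively $K\times H$-projective. Its restriction is pure by (F5). ∎

Put $G_0=H\,(C_G(Q)\cap N_G(Q,f_Q))$. By Dade's theorem [Da, Corollary 12.6] (see also [Mu]), the elements of the right kernel of $\omega_Q$ act on $kHc$ as inner automorphisms. Since $\omega_Q$ is trivial, all of $G_0$ acts in this way. So the algebra $\mathcal Z=(kG_0c)^H$ has a unit in each $G_0/H$-degree. Its identity component is $Z(kHc)$.

**Lemma 5.2.** *Let $Z$ be an indecomposable $kK$-$kHc$-bimodule whose stabilizer in $G$ lies in $G_0$. Then the indecomposable summands of $Z\otimes_HkG$ are, up to isomorphism, exactly the bimodules $Z\otimes_H\eta kG$ with $\eta$ a primitive idempotent of $\mathcal Z$. The hypothesis holds for $Z=jkH$ and for $Z=U$.*

*Proof.* Let $x\in\mathcal Z$ act on $Z\otimes_HkG$ by $z\otimes a\mapsto z\otimes xa$. Homogeneous units act as homogeneous units. So $\mathcal Z$ maps onto the twisted group algebra in (F5), with nilpotent kernel $J(Z(kHc))\mathcal Z$. Primitive idempotents of $\mathcal Z$ therefore remain primitive in the endomorphism algebra. This proves the first assertion.

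Suppose that $g\in G$ stabilizes $jkH$. Taking Brauer quotients at $\Delta Q$ gives an isomorphism of right $kC_H(Q)$-modules
$$\mathrm{Br}_Q(j)\,k[C_G(Q)\cap Hg]\cong\mathrm{Br}_Q(j)\,kC_H(Q).$$
So we may take $g\in C_G(Q)$. Comparing the blocks of the two sides shows that $g$ fixes $f_Q$, and thus $g\in G_0$.

If $g$ stabilizes $U$, it stabilizes $W^*\otimes U$, and hence $jkH$ by (2.1). ∎

Both lemmas also hold with the roles of $G$ and $G'$ exchanged.

**Step 1. Choice of a bimodule $X$.**

Take a local idempotent $i'_1\le i'$ of $(kG')^Q$. By (4.1) for $G'$ and the zero Dade class, $i'_1kG'\mid j'kH'\otimes_{H'}kG'$. By Lemma 5.2,
$$i'_1kG'\cong j'\eta'kG'$$
for some primitive idempotent $\eta'\in\mathcal Z'$. Since $j'$ annihilates no nonzero $kH'c'$-module, $\eta'kG'$ belongs to $b'$.

Put $Y=\eta'M$, a $kH'c'$-$kG$-bimodule. Then $j'Y\cong i'_1U(v,i)$ is one of the bimodules $U_1$ in (4.1). So $j'Y$ and $Y$ are indecomposable, and $U\mid\mathrm{Res}_{Q\times H}\,j'Y$. Choose an indecomposable $kH'$-$kH$-summand $X$ of $Y$ with $U\mid j'X$. In particular $Xc=X$.

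Apply Lemma 5.1 to $kH'c'$ and to $j'kH'$. Together with (F5), it shows that
$$Y\mid X\otimes_HkG\qquad\text{and}\qquad j'X\text{ is pure}.$$

By (F5), $\eta'kG'$ is faithful as a left $kH'c'$-module. So is $Y$, since $M$ induces a Morita equivalence, and hence so is $X$. Also $X$ is projective over $kH'c'$. As this algebra is self-injective, $X$ is a progenerator. Thus the functor $-\otimes_{H'}X$ is faithful on right $kH'c'$-modules.

**Step 2. $j'X\cong U$.**

By (F1), $X\mid kH'j'\otimes_Qj'X$. So $X\mid kH'j'\otimes_QU_2$ for some indecomposable summand $U_2$ of $j'X$, and therefore $j'X\mid B'\otimes_QU_2$.

By the bimodule structure of $B'$ and the purity of $j'X$, every indecomposable summand of $j'X$ is obtained from $U_2$ by twisting the left action by an element of $\mathrm{Aut}_{\mathcal E'}(Q)$. Since $U$ is one of these summands, each of them has the form ${}_\varphi U$ with $\varphi\in\mathrm{Aut}_{\mathcal E'}(Q)=\mathrm{Aut}_{\mathcal E}(Q)$.

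Such a $\varphi$ is induced by an element of $N_H(Q,f_Q)$, which fixes the class of $j$. So ${}_\varphi(jkH)\cong jkH$. Moreover $\varphi$ lies in $\mathcal F$ by Lemma 4.2, so $\varphi^*w=w$ by (F6). Hence ${}_\varphi U\cong U$, and $j'X\cong U^{\oplus d}$ for some $d\ge1$.

It follows that the stabilizer of $X$ in $G$ stabilizes $U$, and so lies in $G_0$. By Lemma 5.2, $Y\cong X\otimes_H\eta kG$ for some $\eta$. Then
$$j'Y\cong(U\otimes_H\eta kG)^{\oplus d}.$$
Since $j'Y$ is indecomposable, $d=1$.

**Step 3. Conclusion.**

The faithful functor $-\otimes_{H'}X$ sends $j'kH'$ to $U$. It therefore gives an injective homomorphism of interior $Q$-algebras
$$B'=\mathrm{End}_{kH'}(j'kH')\longrightarrow\mathrm{End}_{kH}(U)=w*B.$$

Now exchange $G$ and $G'$, using $A\cong(-v)*A'$. We obtain a $kHc$-$kH'c'$-bimodule $X_2$ such that $jX_2\cong U(-w,j')$ and $-\otimes_HX_2$ is faithful.

The bimodule $U\otimes_HX_2$ is nonzero, and it is pure by Lemma 5.1. It is a summand of $W\otimes jX_2\cong W\otimes U(-w,j')$. By (2.1), it is isomorphic to $j'kH'$. Faithfulness now gives $\dim(w*B)\le\dim B'$. So the homomorphism above is an isomorphism, which proves (5.1). ∎
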